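\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cvv}{{\cal V}}
\newcommand{\cww}{{\cal W}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}

\title{Superintegrability of the Tremblay-Turbiner-Winternitz quantum Hamiltonians for integer $k$ as a consequence of orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tremblay, Turbiner and Winternitz conjectured that their planar Hamiltonian $H_k$ has an additional integral of motion of order $2k$ for each positive integer $k$. Quesne established this for odd $k$ by means of Dunkl operators, and superintegrability is now known for all rational $k$. We give a short elementary proof of the conjecture for every positive integer $k$ and all values of the couplings. The integral is a polynomial in $\ad H_k$ applied to the function $u = r^{2k} \sin^2 k\varphi$. It is conserved because multiplication by $u$, being symmetric, cannot lower the energy by more than it can raise it. Its order and independence are read off from its leading term. The proof uses no exchange operators, Lax matrices, ladder operators or special functions.
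\end{abstract}

\section{Introduction}

In 2009, Tremblay, Turbiner and Winternitz (TTW) \cite{ttw} studied the Hamiltonians
\begin{equation}
  H_k = - \partial_r^2 - \frac{1}{r} \partial_r + \omega^2 r^2 + \frac{1}{r^2} X_k, \qquad
  X_k = - \partial_{\varphi}^2 + k^2 \left(\frac{\alpha}{\cos^2 k\varphi} + \frac{\beta}{\sin^2 k\varphi}\right),
  \label{eq:H}
\end{equation}
on the sector $r > 0$, $0 < \varphi < \pi/(2k)$ of the plane $(x, y) = (r \cos\varphi, r \sin\varphi)$. Since $X_k$ involves only $\varphi$, it commutes with $H_k$. They conjectured that a further independent integral, of order $2k$, exists whenever $k$ is a positive integer, and they computed it for $k \le 4$.

For odd $k$, the conjecture was proved by Quesne \cite{quesne}, who extended $H_k$ by the elements of a dihedral group and worked out the algebra of $k$ pairs of modified boson operators built from Dunkl operators \cite{dunkl}. Kalnins, Kress and Miller then obtained superintegrability for all rational $k$, first by solving recursions for the coefficients of a symmetry operator \cite{kkm10} and later by composing ladder operators for the separated eigenfunctions \cite{kkm11}; see also \cite{celeghini}. The integrals that ladder operators provide directly are not of the lowest order, so that reaching order $2k$ is a separate task \cite{mpw, lopez}.

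For integer $k$, one may also regard $H_k$ as the Calogero model of a dihedral root system and use the universal Lax pair of such models \cite{kps}. In this way, Odake and Sasaki \cite{odake07} showed that the basic invariant polynomials of any root system are annihilated by explicit polynomials in the commutator with the Hamiltonian. They identified the zero-frequency parts as conserved quantities and deduced recursion relations for the eigenfunctions. Theirs is the work closest to ours. Without the oscillator term, the expression of integrals as iterated commutators is known as Berest's formula \cite{berest}.

Our aim here is to give a self-contained proof that needs none of these constructions. Write $(\ad H_k) A = [H_k, A]$, regard $u = r^{2k} \sin^2 k\varphi$ as a multiplication operator and set
\begin{equation}
  Y_{2k} = \frac{1}{4^k (2k)!} \prod_{j=1}^{k} \left[(\ad H_k)^2 - 16 j^2 \omega^2\right] u.  \label{eq:Y}
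\end{equation}
We shall show that {\em for every positive integer $k$ and all values of $\omega$, $\alpha$, $\beta$,}
\begin{itemize}
\item[(i)] {\em $[H_k, Y_{2k}] = 0$;}
\item[(ii)] {\em $Y_{2k}$ is a differential operator of order exactly $2k$;}
\item[(iii)] {\em $H_k$, $X_k$, $Y_{2k}$ are functionally independent, and $[X_k, Y_{2k}] \ne 0$.}
\end{itemize}
Functional independence refers, as usual, to the principal symbols, and it implies the algebraic independence of the operators. The case of odd $k$ is the theorem of \cite{quesne}.

Apart from the choice of the invariant of degree $2k$, identity (i) is the dihedral case of the relation in \cite{odake07}. What we contribute is its derivation, which runs in the opposite direction. We first get the recursion relation, by the textbook argument for the three-term relation of orthogonal polynomials \cite{dunklxu}. We then turn it into an operator identity, a step familiar from the bispectral problem \cite{dg} and from closure relations in one variable \cite{odake16}.

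\section{\boldmath Triangular action of $H_k$ for integer $k$}

The only calculation we need is the action of $H_k$ on the polynomial flag of \cite{ttw}, which we rederive for completeness. Until further notice, let $\omega > 0$, $\alpha = a(a-1)$ and $\beta = b(b-1)$ with $a, b \ge 2$. This restriction is removed at the end of section 3.

The polynomials $\xi = r^k \cos k\varphi$ and $\eta = r^k \sin k\varphi$ are the real and imaginary parts of $(x + {\rm i} y)^k$. They are therefore conformal coordinates on the sector, in which
\begin{equation*}
  L \equiv H_k - \omega^2 r^2 = k^2 r^{2k-2} \left(- \partial_{\xi}^2 - \partial_{\eta}^2 + \frac{\alpha}{\xi^2} + \frac{\beta}{\eta^2}\right).
\end{equation*}
The function $F_n = \xi^a \eta^{b+2n}$ is homogeneous in $(x, y)$ of degree $d_n = k(a+b+2n)$. Hence, for any $g(r)$,
\begin{equation*}
  L F_n = - 2k^2 n (2b+2n-1) r^{2k-2} F_{n-1}, \qquad
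  L (g F_n) = g L F_n - \left(g'' + \frac{2d_n + 1}{r} g'\right) F_n.
\end{equation*}
Taking $g = r^{2m} e^{-\omega r^2/2}$, we find that the functions
\begin{equation*}
  \psi_{m,n} = r^{2m} e^{-\omega r^2/2} F_n = r^{2m} u^n \psi_{0,0}, \qquad m, n = 0, 1, 2, \ldots,
\end{equation*}
satisfy
\begin{equation}
  (H_k - E_{m+kn}) \psi_{m,n} = - 4m(m + d_n) \psi_{m-1,n} - 2k^2 n (2b+2n-1) \psi_{m+k-1,n-1},  \label{eq:action}
\end{equation}
where $E_N = 2\omega [2N + k(a+b) + 1]$.

Let $\cvv_N$ be the real span of the $\psi_{m,n}$ with $m + kn \le N$, let $\cvv_{-1} = \{0\}$, and let $\cvv$ be the union of these finite-dimensional spaces. Both terms on the right of (\ref{eq:action}) lower $m + kn$ by one, whereas $u \psi_{m,n} = \psi_{m,n+1}$ raises it by $k$. Thus
\begin{equation}
  (H_k - E_N) \cvv_N \subset \cvv_{N-1}, \qquad u \cvv_N \subset \cvv_{N+k}.  \label{eq:flag}
\end{equation}

We equip $\cvv$ with the scalar product $\langle \chi, \psi \rangle = \int \chi \psi \, dx \, dy$, taken over the sector. Multiplication by $u$ is symmetric. So is $H_k$, by Green's formula: for $a, b \ge 2$, the elements of $\cvv$ are twice continuously differentiable on the closed sector, vanish on its edges and, together with their derivatives, have Gaussian decay.

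\section{\boldmath Selection rule for $u$ and conservation of $Y_{2k}$}

Let $\cww_N$ be the orthogonal complement of $\cvv_{N-1}$ in $\cvv_N$, so that $\cvv$ is the orthogonal direct sum of the $\cww_N$. For $\psi \in \cww_N$, the function $f = (H_k - E_N) \psi$ lies in $\cvv_{N-1}$ by (\ref{eq:flag}), and so does $(H_k - E_N) f$. Therefore $\langle f, f \rangle = \langle \psi, (H_k - E_N) f \rangle = 0$, that is,
\begin{equation}
  H_k \psi = E_N \psi, \qquad \psi \in \cww_N.  \label{eq:eigen}
\end{equation}

Now take $\chi \in \cww_M$ and $\psi \in \cww_N$. If $M > N + k$, then $\chi$ is orthogonal to $u\psi \in \cvv_{N+k}$. Since $\langle \chi, u\psi \rangle = \langle u\chi, \psi \rangle$, the roles of $M$ and $N$ may be exchanged. This gives the selection rule
\begin{equation}
  \langle \chi, u\psi \rangle = 0 \qquad \text{if } |M - N| > k.  \label{eq:rule}
\end{equation}

For any operator $A$ preserving $\cvv$, equation (\ref{eq:eigen}) and the symmetry of $H_k$ give $\langle \chi, [H_k, A] \psi \rangle = 4\omega (M - N) \langle \chi, A\psi \rangle$. Each $\ad H_k$ in (\ref{eq:Y}) may thus be replaced by $4\omega(M-N)$, and
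\begin{equation}
  \langle \chi, [H_k, Y_{2k}] \psi \rangle = \frac{(4\omega)^{2k+1}}{4^k (2k)!} \, \langle \chi, u\psi \rangle \prod_{j=-k}^{k} (M - N - j) = 0.  \label{eq:key}
\end{equation}
Indeed, the product vanishes when $|M - N| \le k$, and the matrix element vanishes otherwise. As $[H_k, Y_{2k}]$ maps $\cvv$ into itself, it follows that it annihilates $\cvv$.

The functions $t = r^2$ and $u$ are coordinates on the open sector, and we have just shown that the differential operator $\psi_{0,0}^{-1} [H_k, Y_{2k}] \psi_{0,0}$ annihilates every monomial $t^m u^n$. A polynomial can have any prescribed derivatives, up to a given order, at a given point. All the coefficients of this operator must therefore vanish, and $[H_k, Y_{2k}] = 0$.

Finally, by (\ref{eq:H}) and (\ref{eq:Y}), the coefficients of $[H_k, Y_{2k}]$ at each point are polynomials in $\omega$, $\alpha$, $\beta$. They vanish for all $\omega > 0$ and $\alpha, \beta \ge 2$, hence identically. This proves (i) for all values of the parameters.

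\section{\boldmath Leading term of $Y_{2k}$ and superintegrability of $H_k$}

For an operator $A$ of order at most $n$, let $\sigma_n(A)$ be its part of order $n$, with $(\partial_x, \partial_y)$ replaced by $\bp = (p_x, p_y)$, and write $\bx = (x, y)$. By the Leibniz rule, if $A$ and $B$ have orders at most $m$ and $n$, then $[A, B]$ has order at most $m+n-1$ and
\begin{equation}
  \sigma_{m+n-1}([A, B]) = \nabla_{\bp} \sigma_m(A) \cdot \nabla_{\bx} \sigma_n(B) - \nabla_{\bx} \sigma_m(A) \cdot \nabla_{\bp} \sigma_n(B).  \label{eq:bracket}
\end{equation}
Since $\sigma_2(H_k) = - \bp^2$, each application of $\ad H_k$ raises the order by at most one and acts on the symbol as $- 2 \bp \cdot \nabla_{\bx}$. Hence $Y_{2k}$ has order at most $2k$, and only $(\ad H_k)^{2k} u$ contributes at that order. Because $u = \eta^2$ is a homogeneous polynomial of degree $2k$ in $\bx$,
\begin{equation}
  \sigma_{2k}(Y_{2k}) = \frac{1}{(2k)!} (\bp \cdot \nabla_{\bx})^{2k} u(\bx) = u(\bp) = \left[{\rm Im} \, (p_x + {\rm i} p_y)^k\right]^2.  \label{eq:symbol}
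\end{equation}
This is not zero, which proves (ii).

Put $\bp = \rho (\cos\theta, \sin\theta)$ and $\ell = x p_y - y p_x$. Together with $\bx \cdot \bp$, the variables $\rho$, $\ell$, $\theta$ are coordinates on phase space where $\bp \ne 0$. In them,
\begin{equation}
  \sigma_2(H_k) = - \rho^2, \qquad \sigma_2(X_k) = - \ell^2, \qquad \sigma_{2k}(Y_{2k}) = \rho^{2k} \sin^2 k\theta.  \label{eq:three}
\end{equation}
The Jacobian of these functions with respect to $(\rho, \ell, \theta)$ is $4k \ell \rho^{2k+1} \sin 2k\theta$, so they are functionally independent.\footnote{It follows that no nontrivial linear combination of the ordered monomials $H_k^i X_k^j Y_{2k}^l$ vanishes. The terms with the largest value of $2i + 2j + 2kl$ would otherwise give a polynomial relation among the functions (\ref{eq:three}).} Moreover, (\ref{eq:bracket}) gives
\begin{equation*}
  \sigma_{2k+1}([X_k, Y_{2k}]) = - 2\ell \, \partial_{\theta} \left(\rho^{2k} \sin^2 k\theta\right) = - 2k \ell \rho^{2k} \sin 2k\theta \ne 0.
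\end{equation*}
This proves (iii). The Hamiltonian $H_k$ is therefore superintegrable, with an additional integral of order $2k$, for every positive integer $k$.

\section{\boldmath The $k=1$ and $k=3$ cases}

Two small values of $k$ show how (\ref{eq:Y}) relates to known integrals. For $k = 1$, we have $u = y^2$ and
\begin{equation*}
  (\ad H_1) u = - 4y \partial_y - 2, \qquad (\ad H_1)^2 u = 8 \left(\partial_y^2 + \omega^2 y^2 - \frac{\beta}{y^2}\right).
\end{equation*}
Thus $Y_2 = \partial_y^2 - \omega^2 y^2 - \beta/y^2$, the integral that separates the Smorodinsky-Winternitz system \cite{fris} in Cartesian coordinates.

For $k = 3$, equations (\ref{eq:Y}) and (\ref{eq:symbol}) give
\begin{equation*}
  Y_6 = \frac{1}{46080} \left[(\ad H_3)^2 - 16\omega^2\right] \left[(\ad H_3)^2 - 64\omega^2\right] \left[(\ad H_3)^2 - 144\omega^2\right] (3x^2 y - y^3)^2,
\end{equation*}
with leading term $(3 \partial_x^2 \partial_y - \partial_y^3)^2$. Here $H_3$ is the relative Hamiltonian of the three-body Calogero-Marchioro-Wolfes model \cite{calogero, wolfes}, with $x = (x_1 - x_2)/\sqrt{2}$ and $y = (x_1 + x_2 - 2x_3)/\sqrt{6}$. In terms of the particle coordinates,
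\begin{equation*}
  u = \tfrac{2}{27} (x_1 + x_2 - 2x_3)^2 (x_2 + x_3 - 2x_1)^2 (x_3 + x_1 - 2x_2)^2.
\end{equation*}
The centre-of-mass Hamiltonian commutes with $u$ and $H_3$, so the formula for $Y_6$ also holds with the full three-body Hamiltonian in place of $H_3$.

For any $k$, the leading term $[{\rm Re} \, (\partial_x + {\rm i} \partial_y)^k]^2$ adopted in \cite{ttw} is obtained by passing from $Y_{2k}$ to $(-H_k)^k - Y_{2k}$.

\section{Conclusion}

We have derived the integral of order $2k$ of the TTW Hamiltonians from the two inclusions (\ref{eq:flag}), the symmetry of $H_k$ and $u$, and the equal spacing of the levels $E_N$. The parity of $k$ plays no role. Formula (\ref{eq:Y}) also shows at once that $Y_{2k}$ has rational coefficients in $x$, $y$ and is formally symmetric for real parameters. On $\cvv$, it is a multiple of the part of $u$ that is diagonal in the energy, in other words of the time average of $u$.

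The argument requires $k$ to be an integer, since otherwise the last term of (\ref{eq:action}) leaves the flag. It therefore does not replace the methods of \cite{kkm10, kkm11} for other rational $k$. Nor have we considered the further statements of \cite{ttw, lopez} on the hidden algebra and on the polynomial algebra of integrals, for which the closed form (\ref{eq:Y}) may prove useful.

\end{document}
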